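\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\poly}{\mathrm{poly}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\imb}{\mathrm{imb}}
\newcommand{\one}{\mathbf{1}}

\begin{document}

\title{Deterministic Dynamic Edge Coloring\\ with Constant Worst-Case Recourse}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider fully dynamic $(\Delta+C)$-edge-coloring of $n$-vertex graphs of maximum degree $\Delta$, where the cost of an update is its \emph{recourse}, the number of edges whose color changes.

We give a deterministic polynomial-time algorithm with \emph{constant worst-case recourse} for $C\ge\epsilon\Delta$, for every fixed $\epsilon>0$, provided that $\Delta\ge\Delta_0(\epsilon)\log^5 n$. Sadeh and Kaplan obtained recourse $O\big(\log n/\log\frac{\Delta+C}{\Delta-C}\big)$ for $C\ge0.62\Delta+1$, matching a lower bound for extending an arbitrary partial coloring. Our algorithm goes below that bound because it never produces a coloring that is hard to extend. For general graphs, constant recourse was previously known only in expectation, against an oblivious adversary.

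The main tool is a deterministic algorithm that orients a dynamic multigraph of maximum degree $D=\Omega(\eta^{-3}\log^5n)$ so that in-degrees and out-degrees differ by at most $\eta D$, with $O(1/\eta)$ reversals per update in the worst case. It works by keeping the spectral norm of the signed adjacency matrix small. We reduce edge coloring to a constant number of such orientations, using an expander on the palette.
\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}
\label{sec:intro}

A proper edge coloring gives different colors to any two edges that share a vertex. For a simple graph of maximum degree $\Delta$, Vizing~\cite{Vizing} proved that $\Delta+1$ colors are enough. With $2\Delta-1$ colors the edges can be colored greedily, in any order.

In the \emph{dynamic} model the graph undergoes edge insertions and deletions, and a proper coloring with $\Delta+C$ colors is required after every update. The \emph{recourse} of an update is the number of existing edges that it recolors. The greedy rule has no recourse when $C\ge\Delta-1$, so the question is how much recourse a smaller palette costs.

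The best known worst-case bounds come from searching for a short chain of recolorings that makes room for the new edge. Building on Bernshteyn~\cite{Bernshteyn}, Christiansen~\cite{Chr23} obtained recourse $O(\Delta^7\log n)$ for $C=1$, and Bernshteyn and Dhawan~\cite{BD} obtained $O(\epsilon^{-4}\log n)$ for $C=\epsilon\Delta$. Sadeh and Kaplan~\cite{SK} gave a deterministic algorithm with recourse
\[
O\Big(\frac{\log n}{\log\frac{\Delta+C}{\Delta-C}}\cdot\frac1{C/\Delta-1/\phi}\Big)
\qquad\text{for } C\ge\frac{\Delta}{\phi}+0.724,
\]
where $\phi$ is the golden ratio. Under mild conditions this matches a lower bound of Chang, He, Li, Pettie and Uitto~\cite{CHLPU}. For $C=\epsilon\Delta$ with fixed $\epsilon<1$, all of these upper bounds are at least logarithmic in $n$.

The lower bound exhibits one partial coloring that is expensive to extend. As noted in~\cite{SK}, it need not apply to an algorithm that steers clear of such colorings. Randomized algorithms do so, and achieve $\poly(1/\epsilon)$ \emph{expected} recourse against an \emph{oblivious} adversary~\cite{BGW,BCPS,GP}. A deterministic algorithm faces an adversary that knows the coloring and can delete exactly the edges whose colors it dislikes. Kaplan, Naori and Sadeh~\cite{KNS} ask for which $C$ the recourse can be independent of $n$, and study the question on forests.

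\medskip
\textbf{We prove the following results.}
\begin{enumerate}
\item For every fixed $\epsilon>0$, all $C\ge\epsilon\Delta$ and all $\Delta\ge\Delta_0(\epsilon)\log^5n$, a deterministic algorithm maintains a $(\Delta+C)$-edge-coloring with $O(1)$ worst-case recourse (Theorem~\ref{thm:main}). In this range of degrees, it improves the main theorem of~\cite{SK} in two ways: the recourse becomes constant, and the threshold $0.618\Delta$ becomes $\epsilon\Delta$. To our knowledge, it is the first deterministic algorithm for general graphs with constant recourse and fewer than $2\Delta-1$ colors, even in the amortized sense.

\item An approximately balanced orientation of a dynamic multigraph of at least polylogarithmic maximum degree can be maintained deterministically with $O(1)$ reversals per update in the worst case (Theorem~\ref{thm:orient}). The earlier deterministic algorithms for balanced orientations and degree splitting that we know of have recourse at least logarithmic in $n$~\cite{GGKKS,EPS,Chr26}.

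\item We reduce $(1+\epsilon)\Delta$-edge-coloring to $O(\log^2(2/\epsilon))$ dynamic orientation problems, a number that does not depend on $\Delta$ or $n$ (Section~\ref{sec:coloring}). This matters because recourse multiplies along a sequence of reductions.
\end{enumerate}

The result has two limitations. It gives nothing new when $\Delta$ is below $\log^5n$, and its update time is a larger polynomial than the $O(m+\Delta^2)$ of~\cite{SK}.

\medskip
\textbf{Paper organization:} Section~\ref{sec:overview} states the results and explains the ideas, and Section~\ref{sec:open} lists what remains open. Section~\ref{sec:related} compares recourse bounds and credits the techniques we borrow. The proofs are in Section~\ref{sec:orient} (orientations) and Section~\ref{sec:coloring} (colorings).

\section{Overview of Technique and Results}
\label{sec:overview}

The graph $G$ is simple, has a fixed set of $n\ge2$ vertices, and starts with no edges. Its degrees never exceed a known bound $\Delta$. We assume $\Delta<n$, since otherwise a fixed coloring of the complete graph has no recourse. We write $\log$ for the base-$2$ logarithm, and $\|\cdot\|$ for the Euclidean norm of a vector or the spectral norm of a matrix.

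\begin{theorem}[Constant Recourse]
\label{thm:main}
For every $\epsilon\in(0,1]$ there is $\Delta_0(\epsilon)=2^{\poly(2/\epsilon)}$ with the following property. If $\Delta\ge\Delta_0(\epsilon)\log^5n$ and $C\ge\epsilon\Delta$, then a deterministic algorithm maintains a proper $(\Delta+C)$-edge-coloring of $G$ in $\poly(n)$ time per update. A deletion recolors no edge, and an insertion recolors at most $(2/\epsilon)^{O(\log(2/\epsilon))}$ edges.
\end{theorem}

The algorithm makes all of its delicate choices through one simpler problem.

\begin{definition}[Imbalance]
In an oriented loopless multigraph, the \emph{imbalance} $\imb(w)$ of a vertex $w$ is its out-degree minus its in-degree.
\end{definition}

\begin{theorem}[Balanced Orientation]
\label{thm:orient}
There is an absolute constant $c$ such that the following holds whenever $\eta\in(0,1]$ and $c\,\eta^{-3}\log^5n\le D\le n$. For a fully dynamic, initially empty, loopless multigraph with $n$ vertices and degrees at most $D$, a deterministic algorithm maintains an orientation with $|\imb(w)|\le\eta D$ for all $w$. Each update reverses $O(1/\eta)$ edges and takes $\poly(n)$ time.
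\end{theorem}

Deleting single edges gives the adversary fine control over the orientation. We take this control away by splitting every vertex into \emph{nodes} of polylogarithmic degree, buffering the updates, and applying them one node at a time. The problem that remains is the following.

\begin{lemma}[Node Updates]
\label{lem:nodes}
Let $N\ge4$ and $J=\lceil\log N\rceil$. Consider an initially empty loopless multigraph on $N$ nodes whose degrees never exceed $d$. In each \emph{round}, an adversary picks a node and arbitrarily changes the set of edges incident to it. A deterministic algorithm keeps $|\imb(w)|\le800J^2\sqrt d$ for all $w$. In each round it orients or reorients only edges incident to four or fewer nodes, and takes $\poly(N,d)$ time.
\end{lemma}

Let $A$ be the signed adjacency matrix, so that the vector of imbalances is $A\one$. Removing all edges at a set $U$ of nodes changes the imbalances of the other nodes by $-A\one_U$. If $\|A\|$ is small, then only a few nodes are affected noticeably, however $U$ is chosen, and we have time to repair them. Moreover, removing all edges at a node zeroes a row and a column, which cannot increase the norm. This monotonicity fails for single edges, and it lets a matrix exponential potential keep $\|A\|=O(\sqrt{d\log N})$ forever.

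To pass from orientations to colorings, we first treat graphs of large girth. We pair up the edges at each vertex, which decomposes the graph into trails, and we label each trail alternately. To keep changes local, we cut the trails into pieces of constant length by \emph{dropping} some edges. Knockout tournaments, refereed by Theorem~\ref{thm:orient}, select the dropped edges so that no vertex loses many.

\begin{lemma}[Halving]
\label{lem:halve}
There is an absolute constant $c'$, and for every $\delta\in(0,\frac12]$ an integer $L=\poly(1/\delta)$, such that the following holds if $\delta\Delta\ge c'\log^5n$. Consider a dynamic family of edge-disjoint subgraphs of $G$, called \emph{pieces}, each of girth greater than $L$. We can deterministically label their edges by $0$, $1$ or \emph{dropped} so that:
\begin{enumerate}[(i)]
\item a vertex of degree $x$ in a piece has at most $\lceil x/2\rceil$ edges of each of the labels $0$ and $1$ in that piece;
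\item every vertex is incident to at most $\delta\Delta$ dropped edges in total;
\item adding an edge to a piece, or removing one, changes $\poly(1/\delta)$ labels and takes $\poly(n)$ time.
\end{enumerate}
\end{lemma}

Halving $\log\Delta$ times would cost recourse polynomial in $\Delta$, so we reach constant degree in a different way. The palette is divided into $M$ \emph{blocks} of constant size $B$. A greedy rule, which can also ensure large girth, places the edges into $M$ \emph{classes} of maximum degree $4B$. The factor $4$ is far too wasteful, and the adversary decides which classes are crowded at each vertex. We therefore split every class evenly into a constant number of parts, and send the parts to the neighbours of the class in a fixed expander. Whatever the class degrees of a vertex are, its loads in the blocks are then nearly uniform. The few edges that overflow are moved to slots that each vertex keeps in reserve. Finally, $\log B$ further halvings split each block into $B$ matchings, and all leftover edges are colored greedily from a small separate palette.

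\section{Conclusions and Open Questions}
\label{sec:open}

For $C=\epsilon\Delta$ and at least polylogarithmic degree, the logarithmic cost of extending a coloring is not the cost of maintaining one, even deterministically and in the worst case.

The natural goal is the same statement for all $\Delta\ge\Delta_0(\epsilon)$, with no dependence on $n$. We neither prove nor disprove it. \emph{Does Theorem~\ref{thm:orient} hold with $\eta=\frac12$ for every $D$ above an absolute constant?} A positive answer would suffice, since this theorem is the only place where we need the degree to grow with $n$.

Two quantitative questions also remain. \emph{Can the recourse be made polynomial in $1/\epsilon$}, as it is for the randomized algorithms? Our bound is quasi-polynomial because we compose $O(\log(2/\epsilon))$ halvings. \emph{Can the update time be made constant too?} This seems to require a local substitute for the matrix exponential in Lemma~\ref{lem:nodes}.

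\appendix

\section{Related Work and Comparison of Recourse Bounds}
\label{sec:related}

Table~\ref{tab:results} lists the closest results for general graphs.

\begin{table}[ht]
\centering\small
\begin{tabular}{|l|l|l|l|}
\hline
Reference & Extra colors $C$ & Recourse & Guarantee \\ \hline\hline
\cite{Chr23} & $1$ & $O(\Delta^7\log n)$ & deterministic, worst-case \\ \hline
\cite{BD} & $\epsilon\Delta$ & $O(\epsilon^{-4}\log n)$ & randomized, worst-case \\ \hline
\cite{SK} & $\ge0.62\Delta+1$ & $O\big(\log n/\log\frac{\Delta+C}{\Delta-C}\big)$ & deterministic, worst-case \\ \hline
\cite{BGW,BCPS} & $\epsilon\Delta$ & $\poly(1/\epsilon)$ & expected, oblivious; $\Delta\ge\mathrm{polylog}\,n$ \\ \hline
\cite{GP} & $\epsilon\Delta$ & $\poly(1/\epsilon)$ & expected, oblivious; $\Delta\ge\widetilde\Theta(\epsilon^{-2})$ \\ \hline
\textbf{Theorem~\ref{thm:main}} & $\epsilon\Delta$ & $(2/\epsilon)^{O(\log(2/\epsilon))}$ &
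\begin{tabular}{@{}l@{}}deterministic, worst-case;\\ $\Delta\ge\Delta_0(\epsilon)\log^5n$\end{tabular} \\ \hline\hline
\cite{CHLPU} & $\epsilon\Delta$, $\epsilon\le\frac13$ & $\Omega\big(\epsilon^{-1}\log\frac{\epsilon n}{\Delta}\big)$ & for one given partial coloring \\ \hline
\end{tabular}
\caption{Recourse per update. The form of the lower bound is the one given in~\cite{SK}.}
\label{tab:results}
\end{table}

Two further algorithms maintain $(1+\epsilon)\Delta$ colors against an adaptive adversary and aim at update time. Christiansen~\cite{Chr26} achieves amortized time $2^{\widetilde O(\sqrt{\log n})}$ deterministically for fixed $\epsilon$. Haeupler et al.~\cite{HMRST} achieve amortized time $(\Delta\log n)^{O(\log(1/\epsilon))}$ with randomization. Without deletions, a deterministic algorithm needs no recourse at all when $\Delta=\omega(\log n)$~\cite{BSVW}. With deletions, deterministic $O(1)$ amortized recourse is known for rooted forests and $C=\Delta-2$~\cite{KNS}. Dynamic balanced orientation is also called carpooling. The algorithms of~\cite{GGKKS,EPS} achieve a smaller imbalance than Theorem~\ref{thm:orient}, at polylogarithmic recourse.

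Several of our ingredients are borrowed. Halving along trails goes back to Gabow~\cite{Gabow}, and strengthening a weak orientation by means of short trails is familiar from distributed degree splitting~\cite{GHKMSU}. Dynamic coloring through degree splitting appears in~\cite{Chr26,GP}, and the problem of recourse multiplying across levels is discussed in~\cite{Chr26}. Locally tree-like subgraphs are used in~\cite{BCPS}, and expanders are used to derandomize streaming edge coloring in~\cite{CCZ}. The reserve slots are in the spirit of the algorithms for low arboricity~\cite{BCPSarb,CRV}. Choosing signs by a trace-exponential potential follows Wigderson and Xiao~\cite{WX}, and emptying the fullest buffer follows Dietz and Sleator~\cite{DS}.

\section{Analysis of the Orientation Algorithm (Formal Section)}
\label{sec:orient}

\subsection{A Matrix Potential}

For a real matrix $X$ let $\Phi(X)=\tr\big(\exp(X^TX)-I\big)$. Then $\Phi(X)\ge e^{\|X\|^2}-1$. The value of $\Phi$ does not change when rows or columns are permuted, or when zero rows or columns are added. We write $(X;Y)$ for $X$ with the rows of $Y$ appended, and $\preceq$ for the positive semidefinite order. We use the Golden--Thompson inequality: $\tr e^{E+F}\le\tr(e^Ee^F)$ for real symmetric matrices $E,F$~\cite[Section IX.3]{Bhatia}.

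\begin{lemma}[Properties of $\Phi$]
\label{lem:phi}
Let $P=\exp(X^TX)$.
\begin{enumerate}[(a)]
\item Deleting a row of $X$ does not increase $\Phi$. Deleting column $j$ decreases $\Phi$ by at least $P_{jj}-1\ge0$.
\item $\Phi(X;Y)\le\frac12\Phi(X)+\frac12\Phi(X;\sqrt2\,Y)$.
\item If $\|Y\|^2\le\frac12$, then $\Phi(X;\sqrt2\,Y)\le\Phi(X)+4\tr(YPY^T)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For a symmetric matrix $E$ and a unit vector $v$, Jensen's inequality gives $\exp(v^TEv)\le v^Te^Ev$. So $\tr e^E$ is the maximum of $\sum_i\exp(v_i^TEv_i)$ over orthonormal bases $(v_i)$, attained at an eigenbasis. Hence $E\mapsto\tr e^E$ is convex and monotone with respect to $\preceq$. This proves (b) and the claim about rows.

Let $E'$ be $X^TX$ without row and column $j$. Take an orthonormal eigenbasis of $E'$ and pad its vectors with a zero in coordinate $j$. Applying Jensen's inequality to these vectors gives $\tr e^{E'}\le\tr P-P_{jj}$. The dimension drops by one, and $P\succeq I$, so (a) follows.

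For (c), we have $0\preceq2Y^TY\preceq I$, and therefore $\exp(2Y^TY)\preceq I+4Y^TY$. By Golden--Thompson, $\tr\exp(X^TX+2Y^TY)\le\tr P+4\tr(PY^TY)$.
\end{proof}

\subsection{Node Updates}

We now prove Lemma~\ref{lem:nodes}. Number the nodes $0,\dots,N-1$ and the rounds $1,2,\dots$. Let $A_{uv}$ be the number of edges directed from $u$ to $v$ minus the number directed from $v$ to $u$. Every edge will have one endpoint as its \emph{owner}. Define $Z_{uv}$ like $A_{uv}$, but counting only edges owned by $u$. Then $A=Z-Z^T$. Put
\[
X=Z/\sqrt{128d},\qquad P=\exp(X^TX),\qquad \sigma=32\sqrt{dJ},\qquad \theta=4\sigma\sqrt J=128J\sqrt d .
\]
A \emph{window of scale $j$} is a set of rounds of the form $(a2^j,(a+1)2^j]$ with integer $a\ge0$. The algorithm keeps a list $\Lambda_j$ of nodes, initially empty, for each scale $0\le j<J$.

\medskip\noindent\textbf{The algorithm.} Round $t$ proceeds as follows.
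\begin{enumerate}
\item Before applying the adversary's changes, compute a rational symmetric matrix $\widetilde P$ with $P\preceq\widetilde P\preceq P+I$. Let $\rho\ge1$ be its largest diagonal entry.

\item Let $U$ consist of the adversary's node, a node $v$ with $\widetilde P_{vv}=\rho$, the node $t\bmod N$, and the first node of $\Lambda_{t\bmod J}$ if this list is not empty. The last of these is removed from its list. We say that the nodes of $U$ are \emph{refreshed}.

\item Apply the adversary's changes. Give every edge incident to $U$ an owner in $U$, and orient all of these edges anew so that
\begin{equation}
\label{eq:Q}
Q:=\sum_{u\in U}\Big(\|z_u\|^2+\frac1\rho\,z_u^T\widetilde P^\circ z_u+\imb(u)^2\Big)\le16d .
\end{equation}
Here $z_u$ is the new row $u$ of $Z$, and $\imb(u)$ is the new imbalance. The superscript $\circ$ means that the rows and columns indexed by $U$ are replaced by those of the identity matrix.

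\item For every $j<J$ such that a window of scale $j$ ends at $t$, reset $\Lambda_j$. It now lists the nodes that were not refreshed in this window and whose imbalance changed over the window by more than $\theta$ in absolute value.
\end{enumerate}

Step 3 is always possible. Encode the directions of the at most $4d$ edges incident to $U$ by signs $s_e=\pm1$. Then $Q=\sum_{e,f}q_{ef}s_es_f$ is a quadratic form, whose coefficients we take to be symmetric. The diagonal entries of $\widetilde P^\circ$ are at most $\rho$, so $q_{ee}\le1+1+2=4$. Fix the signs one at a time, making the sum of the cross terms with earlier signs nonpositive. Then $Q\le\sum_eq_{ee}\le16d$. All terms of~\eqref{eq:Q} are nonnegative, since $\widetilde P^\circ\succeq0$.

\begin{lemma}[Small Norm]
\label{lem:norm}
After every round, $\Phi(X)\le3N+1$ and $\|A\|\le\sigma$.
\end{lemma}

\begin{proof}
Initially $\Phi(X)=0$. Consider one round, and let $X$ and $P$ denote their values at its start. Let $X^-$ be $X$ with the rows and columns of $U$ set to zero. Let $Y$ have the rows $z_u/\sqrt{128d}$ for $u\in U$. Edges not incident to $U$ keep their owners and directions, so the potential after the round is $\Phi(X^-;Y)$.

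One of the zeroed columns has an index $v$ with $P_{vv}\ge\widetilde P_{vv}-1=\rho-1$. Deleting this column first, Lemma~\ref{lem:phi}(a) gives
\begin{equation}
\label{eq:gain}
\Phi(X^-)\le\Phi(X)-(\rho-2).
\end{equation}

Next, obtain $\widehat X$ from $X$ by moving the columns of $U$ to $|U|$ extra positions, leaving zero columns in their place. Pad $Y$ with zeros in the extra positions. Then $\Phi(\widehat X)=\Phi(X)$, and the restriction of $\exp(\widehat X^T\widehat X)$ to the original positions is $P^\circ\preceq\widetilde P^\circ$. By~\eqref{eq:Q},
\[
\|Y\|^2\le\frac{Q}{128d}\le\frac18,\qquad \tr(YP^\circ Y^T)\le\frac{\rho\,Q}{128d}\le\frac\rho8 .
\]
Up to zero rows, $(X^-;\sqrt2\,Y)$ arises from $(\widehat X;\sqrt2\,Y)$ by deleting the extra columns and the old rows of $U$. So parts (a) and (c) of Lemma~\ref{lem:phi} give
\begin{equation}
\label{eq:loss}
\Phi(X^-;\sqrt2\,Y)\le\Phi(\widehat X;\sqrt2\,Y)\le\Phi(X)+\rho/2 .
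\end{equation}
Averaging \eqref{eq:gain} and~\eqref{eq:loss} and using Lemma~\ref{lem:phi}(b),
\[
\Phi(X^-;Y)\le\Phi(X)+1-\rho/4 .
\]
If $\rho\ge4$, the potential does not grow. Otherwise every diagonal entry of $P$ is below $4$, so $\Phi(X)<3N$ and the new potential is at most $3N+1$.

It follows that $\|X\|^2\le\ln(3N+2)\le2J$, and $\|A\|\le2\|Z\|\le2\sqrt{256dJ}=\sigma$.
\end{proof}

\begin{lemma}[Short Lists]
\label{lem:lists}
A list $\Lambda_j$ created at the end of a window has at most $2^j/J$ nodes. All of them are refreshed during the next window of scale $j$.
\end{lemma}

\begin{proof}
Let the window be $(s,t]$, and let $R$ be the set of nodes refreshed in it, so $|R|\le4\cdot2^j$. Write $A^{(s)}$ and $A^{(t)}$ for $A$ after rounds $s$ and $t$. Edges with no endpoint in $R$ are untouched during the window. So the imbalance of a node $w\notin R$ changes by the $w$-th entry of $(A^{(t)}-A^{(s)})\one_R$. By Lemma~\ref{lem:norm}, this vector has squared norm at most $4\sigma^2|R|\le16\sigma^22^j$. Hence at most $16\sigma^22^j/\theta^2=2^j/J$ of its entries exceed $\theta$ in absolute value. The next window contains at least $\lfloor2^j/J\rfloor$ rounds congruent to $j$ modulo $J$, which is enough to exhaust the list.
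\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:nodes}]
Fix a node $w$ and a round $T$. Let $\tau\le T$ be the last round in which $w$ was refreshed, or $\tau=0$ if there is none. By~\eqref{eq:Q}, $|\imb(w)|\le4\sqrt d$ after round $\tau$. Because of the round-robin choice in Step 2, $T-\tau<N\le2^J$. So every window inside $(\tau,T]$ has scale below $J$.

Call a window $(s,t]\subseteq(\tau,T]$ of scale $j$ \emph{safe} if $j=0$ or $t+2^j\le T$. Over a safe window, $\imb(w)$ changes by at most $\theta$. Indeed, otherwise $w$ enters $\Lambda_j$ in round $t$. For $j=0$ this contradicts $|\Lambda_0|\le1/J<1$. For $j>0$, Lemma~\ref{lem:lists} shows that $w$ is refreshed in $(t,T]$, which contradicts the choice of $\tau$.

Any two windows are nested or disjoint, so the maximal safe windows partition $(\tau,T]$. Take a maximal safe window of scale $j$. The window $(s',t']$ of scale $j+1$ that contains it is not safe. Hence $s'<\tau<t'$, or $T-2^{j+1}<t'<T+2^{j+1}$. At most three windows of scale $j+1$ satisfy one of these conditions, so there are at most six maximal safe windows of scale $j$. After round $T$ we therefore have
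\[
|\imb(w)|\le4\sqrt d+6J\theta\le800J^2\sqrt d .
\]

For the running time, $X^TX$ is rational and positive semidefinite, and has norm $O(\log N)$. So the Taylor polynomial $P'$ of $\exp(X^TX)$ of a suitable degree $O(\log N)$ satisfies $P'\preceq P\preceq P'+I$, and we take $\widetilde P=P'+I$. The other steps are clearly polynomial.
\end{proof}

\subsection{Edge Updates}

\begin{proof}[Proof of Theorem~\ref{thm:orient}]
Set
\[
N=3n^2,\quad J=\lceil\log N\rceil,\quad d=\big\lceil(9600J^2/\eta)^2\big\rceil,\quad k=\lceil2D/d\rceil,\quad p=\lfloor\eta d/96\rfloor .
\]
Then $800J^2\sqrt d\le\eta d/12$ and $p\ge\eta d/192$. Choose $c$ so that the hypothesis implies $D\ge32d\ln(2n)/\eta$. In particular $k\le3D/d$ and $nk\le N$.

\textbf{The algorithm.} Each vertex has $k$ nodes, and each node has $d$ ports. We run Lemma~\ref{lem:nodes} on a multigraph over these nodes, padded with isolated nodes, which we call the \emph{core}. An inserted edge takes a free port at each endpoint and gets an arbitrary direction, but it does not yet enter the core. A deleted edge that is in the core stays there for now and keeps its ports. A deleted edge outside the core frees its ports at once. Call an edge \emph{pending} if it is present but not in the core, or deleted but still in the core. Let $x_w$ be the number of pending edges at vertex $w$.

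Divide the updates into \emph{phases} of $p$ updates. At the start of a phase, choose a vertex $w$ that maximizes $x_w$, and a node of $w$ with at least $x_w/k$ pending edges. Perform one round of Lemma~\ref{lem:nodes} at this node, adding its pending present edges to the core and removing its pending deleted edges, whose ports become free. The round sets the core direction of at most $4d$ edges. We copy these directions to the output during the phase, $\lceil4d/p\rceil=O(1/\eta)$ of them per update. No other edge is reversed in the output.

\textbf{Few edges are pending.} Let $\Gamma=\sum_w\exp(x_w/(8p))$, and let $\mu$ be the largest term at the start of a phase. The round increases no $x_w$. The updates of the phase increase $x_w$ by at most $a_w$, where $\sum_wa_w\le2p$. By convexity, $\exp(a/(8p))-1\le0.3\,a/(2p)$ for $0\le a\le2p$. So at any moment of the phase, the updates have added at most $0.3\mu$ to $\Gamma$.

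If $\max_wx_w\ge8pk$ at the start of the phase, the round lowers the maximizing $x_w$ by at least $8p$, and so lowers $\Gamma$ by at least $(1-1/e)\mu>0.3\mu$. Then $\Gamma$ never exceeds its starting value during the phase. Otherwise $\mu<e^k$, and $\Gamma\le2ne^k$ throughout the phase. By induction $\Gamma\le2ne^k$ always, and hence
\[
x_w\le8p\,(k+\ln(2n))\le\frac{\eta D}4+\frac{\eta d\ln(2n)}{12}\le\frac{\eta D}2 .
\]
In particular, fewer than $2D\le kd$ ports of a vertex are in use, so an insertion always finds free ports. Every core edge holds a port at both ends, so the core has degrees at most $d$.

\textbf{The imbalance.} The core imbalances of the nodes of $w$ sum to at most $k\eta d/12\le\eta D/4$ in absolute value. Pending edges change this sum by at most $\eta D/2$. Edges whose direction has not been copied yet change it by at most $8d\le\eta D/4$. The total is at most $\eta D$.
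\end{proof}

\section{Analysis of the Coloring Algorithm (Formal Section)}
\label{sec:coloring}

The coloring algorithm is a sequence of layers, in which the output changes of one layer are the updates of the next. The layers are updated in order, and each handles all of its removals before its additions. Its input is therefore always contained in its old input or in its new input. Hence degree bounds, girth bounds and disjointness also hold in the middle of an update.

\subsection{Halving Graphs of Large Girth}

\begin{proof}[Proof of Lemma~\ref{lem:halve}]
Let $h$ be the least integer with $(3/4)^h\le\delta/2$, and let $L=4^h=\poly(1/\delta)$.

\textbf{Trails.} In every piece and at every vertex, we pair up the incident edges, leaving at most one unpaired. Let $\mathcal T$ be the graph whose vertices are the edges of the pieces and whose edges are the pairs. Its components are paths and cycles. A cycle of $\mathcal T$ is a closed trail in a piece, so it has more than $L$ vertices. Adding an edge to a piece, or removing one, adds or removes one vertex of $\mathcal T$ and requires $O(1)$ changes of pairs.

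A \emph{stretch} is a path of $\mathcal T$ with exactly $L$ vertices. We maintain a maximal family of vertex-disjoint stretches. By maximality, the vertices outside the stretches form paths with fewer than $L$ vertices each. An update destroys at most one stretch, namely the one that contains a removed vertex. Any new stretch lies in the union of its remains, the new vertex, and $O(1)$ of the old uncovered paths. So maximality is restored by adding $O(1)$ stretches.

\textbf{Tournaments.} In each stretch we drop exactly one of its $L$ edges of $G$, the winner of a knockout tournament with a fixed bracket and $2h$ levels. Fix an order of the vertices of $G$. In levels $1,\dots,h$ an edge is \emph{represented} by its smaller endpoint, and in levels $h+1,\dots,2h$ by its larger endpoint. Let
\[
D_i=(3/4)^{(i-1)\bmod h}\,\Delta\ \ge\ \delta\Delta/2 .
\]
We maintain that every vertex represents at most $D_i$ contestants at level $i$, over all stretches together. For $i=1$ and $i=h+1$ this holds because the contestants are distinct edges of $G$.

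A match between contestants with the same representative is decided arbitrarily. Every other match at level $i$ is viewed as an edge joining the two representatives. These edges form a loopless multigraph with degrees at most $D_i$. We orient it by Theorem~\ref{thm:orient} with $\eta=\frac12$, which applies if $c'=16c$. The contestant whose representative is the head wins the match.

Suppose that $v$ represents both contestants in $s$ matches of level $i$, and exactly one contestant in $x$ matches. Then $2s+x\le D_i$, and $v$ represents at most
\[
s+\tfrac12\big(x+D_i/2\big)\le\tfrac34D_i
\]
of the winners. This proves the invariant. It also shows that $v$ is the smaller endpoint of at most $(3/4)^h\Delta\le\delta\Delta/2$ winners of level $h$, and the larger endpoint of at most $\delta\Delta/2$ winners of level $2h$. Dropped edges win at both levels, so (ii) holds.

\textbf{Labels.} Remove the dropped edges from $\mathcal T$. No remaining component contains a whole stretch, so each one is a path with fewer than $3L$ vertices. Label each such path alternately by $0$ and $1$. Paired edges never share one of these two labels. A vertex of degree $x$ in a piece has $\lceil x/2\rceil$ pairs and unpaired edges in total, which gives (i).

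\textbf{Recourse.} An update adds or removes $O(L)$ matches at level $1$. Adding or removing a match changes $O(1)$ winners at its level, by Theorem~\ref{thm:orient}. Each changed winner replaces one match at the next level. So the set of dropped edges undergoes $L\cdot2^{O(h)}$ changes. Each of these, and each change to $\mathcal T$, affects $O(1)$ of the labeled paths, and we relabel only the affected paths. In total $L^2\,2^{O(h)}=\poly(1/\delta)$ labels change.
\end{proof}

The edges of one label in one piece again form a graph of girth greater than $L$, so the lemma can be iterated. After $a$ iterations, every piece is split into $2^a$ \emph{parts}, and a vertex of degree $x$ in the piece has degree at most $\lceil x/2^a\rceil$ in each part. Every vertex is incident to at most $a\delta\Delta$ dropped edges, and an update causes $(1/\delta)^{O(a)}$ changes.

\subsection{Partitioning the Graph into Blocks}

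We use the following explicit expanders.

\begin{theorem}[\cite{GG,JM}; see {\cite[Theorem 8.2]{HLW}}]
\label{thm:expander}
For every $m\ge1$ there is an explicit $8$-regular multigraph on $m^2$ vertices, with loops allowed, whose adjacency matrix has all eigenvalues except the top one at most $5\sqrt2$ in absolute value.
\end{theorem}

\textbf{Parameters.} Let $\gamma$ be the largest power of two that is at most $\epsilon/16$. Let $r$ be the least integer with $(25/32)^r\le\gamma^3/2$, and set
\[
S=8^r,\qquad B=S/\gamma,\qquad \delta=\frac{\gamma}{\log S+\log B},\qquad \kappa=\frac{4S\,(5SB)^L}{\gamma},
\]
where $L$ is given by Lemma~\ref{lem:halve} for this $\delta$. Both $S$ and $B$ are powers of two, and $S$, $B$, $1/\delta$ and $L$ are all $\poly(2/\epsilon)$. We choose $\Delta_0(\epsilon)=2^{\poly(2/\epsilon)}$ so that the hypothesis of Theorem~\ref{thm:main} implies
\[
\Delta\ge9B/\gamma^2,\qquad 2\kappa\le\gamma\Delta,\qquad \delta\Delta\ge c'\log^5n .
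\]
Let $M$ be the least perfect square that is at least $\Delta/((1-3\gamma)B)$. This ratio is at least $9/\gamma^2$, so $M$ exceeds it by a factor of at most $1+\gamma$. As $\gamma\le1/16$, we get
\begin{equation}
\label{eq:M}
\Delta/M\le(1-3\gamma)B\qquad\text{and}\qquad MB\le(1+5\gamma)\Delta .
\end{equation}

Take the graph of Theorem~\ref{thm:expander} on $M$ vertices, divide its adjacency matrix by $8$, and let $W$ be the $r$-th power of the result. Then $SW$ is a symmetric matrix of nonnegative integers with row sums $S$. Since $(5\sqrt2/8)^2=25/32$, every $x\in\mathbb R^M$ with average entry $\bar x$ satisfies
\begin{equation}
\label{eq:mix}
\|Wx-\bar x\one\|^2\le\tfrac12\gamma^3\|x\|^2 .
\end{equation}
There are $M$ \emph{classes} and $M$ \emph{blocks}. Class $i$ has a fixed list of $S$ blocks, in which block $b$ occurs $SW_{ib}$ times. Each block occurs $S$ times in all the lists together.

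\begin{lemma}[Blocks]
\label{lem:blocks}
We can deterministically maintain edge-disjoint subgraphs $H_1,\dots,H_M$ of $G$, each of maximum degree at most $B$ and girth greater than $L$. Every vertex is incident to at most $2\kappa+\delta\Delta\log S$ edges outside them, and an update of $G$ causes $(1/\delta)^{O(\log S)}$ changes to them.
\end{lemma}

\begin{proof}
There are three stages. Stage 1 puts edges into classes, Stage 2 sends them to blocks, and Stage 3 \emph{relocates} some of them to other blocks. We first describe how Stages 1 and 3 avoid short cycles.

\textbf{Short cycles and waiting edges.} For a block $b$, let $K_b$ consist of the edges in classes that list $b$ and the edges relocated to $b$. Classes will have degrees at most $4B$, and each vertex will have at most $B$ edges relocated to $b$. So $K_b$ has degrees at most $5SB$. Two vertices are \emph{close in $b$} if their distance in $K_b$ is less than $L$. We add an edge to $K_b$ only when its endpoints are not close in $b$. Thus $K_b$ always has girth greater than $L$.

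Call two vertices \emph{entangled} if they are close in more than $\gamma M/(4S)$ blocks. In each block, a vertex is close to at most $(5SB)^L$ vertices. So at any moment it is entangled with at most $\kappa$ vertices.

Stages 1 and 3 each keep a set of \emph{waiting} edges, governed by the same rule. While some vertex has more than $\kappa$ edges in the set, choose one of these edges whose endpoints are not entangled, remove it from the set, and place it as the stage prescribes. Such an edge exists because $G$ is simple. Consider the sum, over all vertices, of the amount by which their degree in the set exceeds $\kappa$. A new waiting edge raises this sum by at most $2$, and a placement lowers it by at least $1$. So every new waiting edge causes at most two placements.

\textbf{Stage 1: classes.} An inserted edge starts to wait, and a deleted edge leaves its class or the waiting set. To place an edge $uv$, we put it into a class in which both $u$ and $v$ have degree less than $4B$, and whose list has no block in which $u$ and $v$ are close. The first requirement excludes at most $2\Delta/(4B)\le M/2$ classes. The second excludes at most $S\cdot\gamma M/(4S)\le M/4$ classes. So a suitable class exists. An update of $G$ causes $O(1)$ changes to the classes.

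\textbf{Stage 2: spreading.} Every class is a subgraph of some $K_b$, so it has girth greater than $L$. Apply Lemma~\ref{lem:halve} to the classes $\log S$ times, splitting each into $S$ parts. \emph{Send} the $j$-th part of class $i$ to the $j$-th block on the list of $i$.

Fix a vertex $v$. Let $x_i$ be its degree in class $i$, and let $\ell_b$ be the number of its edges sent to block $b$. We claim that
\begin{equation}
\label{eq:overflow}
\sum_b\max\{0,\ \ell_b-(1-\gamma)B\}\le\gamma^2\Delta/2 .
\end{equation}
Indeed, $\ell_b\le\sum_iSW_{ib}\lceil x_i/S\rceil\le(Wx)_b+S$, where $S=\gamma B$. Write $y=Wx-\bar x\one$. By~\eqref{eq:M} we have $\bar x\le(1-3\gamma)B$, and so
\[
\ell_b-(1-\gamma)B\le y_b-\gamma B\le\frac{y_b^2}{4\gamma B}.
\]
Also $\|x\|^2\le4B\Delta$, so~\eqref{eq:mix} gives $\|y\|^2\le2\gamma^3B\Delta$. Summing over $b$ proves~\eqref{eq:overflow}.

\textbf{Stage 3: relocation.} Every vertex $v$ \emph{refuses} exactly $\max\{0,\ell_b-(1-\gamma)B\}$ of its edges sent to $b$. This can be maintained with $O(1)$ changes of refusals per change in Stage 2. In each block, every vertex has $(1-\gamma)B$ \emph{ordinary} slots and $\gamma B$ \emph{reserve} slots.

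An edge that is sent to $b$ and refused by neither endpoint is \emph{settled}. It holds an ordinary slot of $b$ at both endpoints. A refused edge either waits or is relocated. To place a waiting edge $uv$ that is refused by $u$, we relocate it to a block in which $u$ has a free reserve slot, $v$ has a free ordinary slot, and $u$ and $v$ are not close. The edge takes these two slots. We count the blocks that are excluded.
\begin{itemize}
\item Reserve slots at $u$ are held only by edges that $u$ refuses. By~\eqref{eq:overflow} and~\eqref{eq:M}, they are all taken in at most $(\gamma^2\Delta/2)/(\gamma B)\le\gamma M/2$ blocks.
\item Each edge at $v$ holds at most one slot at $v$. By~\eqref{eq:M}, the ordinary slots of $v$ are all taken in at most $\Delta/((1-\gamma)B)\le\frac{1-3\gamma}{1-\gamma}M\le(1-2\gamma)M$ blocks.
\item As $u$ and $v$ are not entangled, they are close in at most $\gamma M/4$ blocks.
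\end{itemize}
These add up to fewer than $M$, so a suitable block exists.

The changes from Stage 2 are processed as follows. First, every edge whose destination or refusal status has changed gives up its slots and leaves the waiting set. Second, the newly settled edges take their slots. At most $(1-\gamma)B$ settled edges meet at a vertex in one block. So if no ordinary slot is free there, one is held by a relocated edge, and we evict that edge, freeing both of its slots. Third, every refused edge without slots joins the waiting set, unless it is already there, and we apply the waiting rule. Altogether there are $O(1)$ changes per change in Stage 2.

\textbf{Conclusion.} Let $H_b$ consist of the edges that hold slots in block $b$. Its degrees are at most $B$, and it is a subgraph of $K_b$, so its girth is greater than $L$. An edge outside all $H_b$ waits in Stage 1, waits in Stage 3, or is dropped in Stage 2. Each vertex has at most $\kappa+\kappa+\delta\Delta\log S$ such edges. Stages 1 and 3 multiply the number of changes by $O(1)$, and Stage 2 multiplies it by $(1/\delta)^{O(\log S)}$.
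\end{proof}

\subsection{Coloring the Blocks}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Maintain $H_1,\dots,H_M$ by Lemma~\ref{lem:blocks}, and apply Lemma~\ref{lem:halve} to them $\log B$ times. This splits each $H_b$ into $B$ parts of maximum degree at most $1$. Give each part its own color, using $MB\le(1+5\gamma)\Delta$ colors in total.

The remaining edges form a graph of maximum degree at most
\[
2\kappa+\delta\Delta(\log S+\log B)\le2\gamma\Delta .
\]
We color this graph greedily from $\lfloor4\gamma\Delta\rfloor$ further colors. An edge that joins it has fewer than $\lfloor4\gamma\Delta\rfloor$ neighbours in it, so it finds a free color, which it keeps while it stays. The coloring is proper and uses at most $(1+9\gamma)\Delta\le\Delta+C$ colors.

An edge is recolored only if it enters or leaves one of the final parts. Hence an update recolors
\[
(1/\delta)^{O(\log S+\log B)}=(2/\epsilon)^{O(\log(2/\epsilon))}
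\]
edges. The parameters $S$, $B$, $L$ and $M$ are $O(\Delta)$, and every layer runs in polynomial time.

Finally, to make deletions free, run this algorithm on a supergraph $G'$ of $G$ with degrees at most $\Delta$. A deletion from $G$ leaves $G'$ unchanged, and so does the insertion of an edge that is already in $G'$. When any other edge $uv$ is inserted, an endpoint that has degree $\Delta$ in $G'$ must have an edge of $G'$ that is not in $G$, and we delete one such edge from $G'$. We then insert $uv$ into $G'$. Thus an insertion into $G$ causes at most three updates of $G'$.
\end{proof}

\end{document}
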